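\documentclass[reqno,11pt]{article}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\CG}{\mathrm{C}_\Gamma(D,N)}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\title{Dirichlet composition and subgroups of the modular group}
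\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a negative discriminant and $N$ a positive integer. We find all subgroups $\Gamma$ of $\SL(\Z)$ for which Dirichlet composition gives a group law on the $\Gamma$-classes of forms of discriminant $D$ with leading coefficient prime to $N$. We do not assume that $\Gamma$ is a congruence subgroup, or even that it has finite index. Apart from the translation group and a few exceptions for $D=-3,-4$, the answer consists of the groups between $\pm\Gamma_1(M)$ and $\Gamma_0(M)$, for suitable $M$, and their twists by characters whose order divides the number of roots of unity in $K=\Q(\sqrt D)$. We identify the resulting form class groups with Galois groups, and so determine exactly which abelian extensions of $K$ they describe. We also give abelian extensions which remain out of reach under arbitrary congruence conditions on the forms, and prove an analogue of the classification for indefinite forms.
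\end{abstract}

\section{Introduction}

Let $\cO$ be the order of discriminant $D$ in a quadratic field $K$, and let $w_K$ be the number of roots of unity in $K$. Our main concern is the case $D<0$. Write $(a,b,c)$ for the form $ax^2+bxy+cy^2$, and let $\cQ(D)$ be the set of primitive integral forms of discriminant $D$, taken positive definite if $D<0$. For a positive integer $N$ put
\[
\cQ_N(D)=\{(a,b,c)\in\cQ(D)~|~\gcd(a,N)=1\}.
\]
We let $\SL(\Z)$ act on $\cQ(D)$ by $\gamma Q=Q\circ\gamma^{-1}$. The number $\omega_Q=(-b+\sqrt D)/2a$ determines $Q=(a,b,c)$, and $\omega_{\gamma Q}=\gamma(\omega_Q)$. Any subgroup $\Gamma$ of $\SL(\Z)$, whether or not it preserves $\cQ_N(D)$, gives an equivalence relation
\[
Q\sim_\Gamma Q'\quad\Longleftrightarrow\quad Q'=\gamma Q~\textrm{for some}~\gamma\in\Gamma
\]
on $\cQ_N(D)$. Denote by $\CG$ the set of classes $[Q]$. Since $-I_2$ acts trivially, nothing is lost by assuming $-I_2\in\Gamma$.

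If $Q_i=(a_i,b_i,c_i)\in\cQ(D)$ ($i=1,2$) satisfy $\gcd(a_1,a_2,(b_1+b_2)/2)=1$, then a \textit{Dirichlet composite} of $Q_1$ and $Q_2$ is any integral form $(a_1a_2,B,C)$ of discriminant $D$ with $B\equiv b_i\Mod{2a_i}$ for $i=1,2$. It is again primitive (\cite[\S3]{Cox}).

\begin{definition}\label{fcg}
We call $\CG$ a \textit{form class group} if it has a group law such that $[Q_1][Q_2]=[Q_3]$ whenever $Q_3$ is a Dirichlet composite of $Q_1,Q_2\in\cQ_N(D)$.
\end{definition}

For $\Gamma=\SL(\Z)$ this is the class group of Gauss. Eum, Koo and Shin found the following refinement.

\begin{theorem}\label{EKS}
Let $K$ have discriminant $d_K<-4$, and let $\Gamma=\pm\Gamma_1(N)$. The map $Q\mapsto[\omega_Q,1]=\Z\omega_Q+\Z$ identifies $\mathrm{C}_\Gamma(d_K,N)$ with the ray class group modulo $N\cO_K$, and hence with the Galois group of the ray class field over $K$.
\end{theorem}
\begin{proof}
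See \cite[\S\S2--3]{EKS}.
\end{proof}

Their starting point was the question whether $\Gal(L/K)$ is given by a form class group for a finite abelian extension $L$ of $K$ containing the Hilbert class field $H_K$. Theorem \ref{EKS} has since been extended to the groups between $\Gamma_1(N)$ and $\Gamma_0(N)$ and to all imaginary quadratic orders (\cite{JKS,JKSY22,JKSY23}; see \cite{Cho} for $\Gamma_0(N)$). An arbitrary modulus is treated in \cite{EJKS} by means of an equivalence in which the permitted matrices depend on the form. Adelic versions and applications appear in \cite{KSY26,JKS26}.

Two criteria are known for more general groups. Jung, Koo and Shin \cite[\S2]{JKS} express the bijectivity of $[Q]\mapsto[[\omega_Q,1]]$, onto a given ideal class group, as a condition on automorphy factors. The closest work to ours is that of Koo, Shin and Yoon \cite{KSY}. For $\Gamma\supseteq\Gamma_1(N)$ they obtain such a bijection when the modular curve has a suitable canonical model over a subfield of $K$, and they prove the converse under further assumptions. Neither criterion lists the groups or the fields that occur.

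In this paper we solve the problem for every $D<0$, every $N$ and every subgroup $\Gamma\ni-I_2$. No finiteness, congruence property or relation with ideals is assumed. In \S\ref{twisted} we attach a group $\Gamma(M,H,\psi)\subseteq\Gamma_0(M)$ to a subgroup $H$ of $(\Z/M\Z)^*$ and a suitable character $\psi:H\to\Z/m\Z$, where $m\,|\,w_K$. When $m\,|\,M$ it is
\[
\Gamma(M,H,\psi)=\left\{\begin{bmatrix}r&s\\u&v\end{bmatrix}\in\Gamma_0(M)~\Big|~v\in H,~\frac{uv}{M}\equiv\psi(v)\Mod{m}\right\}.
\]
Put $T=\mat1101$. Our main result (Theorem \ref{main}) says that $\CG$ is a form class group precisely in the following cases:
\begin{itemize}
\item $\Gamma=\Gamma(M,H,\psi)$, where each prime $p\,|\,M$ divides $N$ or has $\left(\frac Dp\right)=-1$;
\item $\Gamma=\langle-I_2,T\rangle$;
\item $D=-3$ or $-4$, and $\Gamma$ belongs to an explicit list of groups of index at most $4$.
\end{itemize}
In particular, no noncongruence subgroup of finite index admits composition. In the first case we obtain an isomorphism of $\CG$ onto an explicit Galois group (Theorem \ref{Galois}). Theorem \ref{EKS} is the case $M=N$, $H=\{\pm1\}$, $m=1$.

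We then determine all abelian extensions of $K$ described by these form class groups through the Artin map (Theorem \ref{fields}). In this sense the question of \cite{EKS} has a negative answer, and the answer stays negative if $\cQ_N(d_K)$ is replaced by any set of forms defined by congruences (Theorem \ref{never}). For $D>0$ we prove a classification under additional hypotheses (Theorem \ref{real}).

The proof that the listed groups work follows the method of \cite{EKS,JKS}. The main new point is the converse, in which composition with a fixed form plays the role of a Hecke correspondence. The principle that Hecke correspondences detect congruence subgroups goes back to Serre, Thompson and Berger \cite{Thompson,Berger}. Since our groups may have infinite index, we argue directly with bottom rows and Dirichlet's theorem on primes, in the spirit of the calculus of Mennicke symbols \cite{BMS}.

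\section{Twisted congruence subgroups}\label{twisted}

For a positive integer $M$ let $\Z_M=\prod_{p|M}\Z_p$, which is the zero ring if $M=1$. We often use that $\SL(\Z)$ is dense in $\SL(\widehat\Z)$ (\cite[Lemma 1.38]{Shimura}). By a \textit{row} of a matrix group we mean the bottom row of one of its elements. Put $T^x=\mat1x01$ and $V^x=\mat10x1$. If a subgroup of $\SL(\Z)$ contains $T$, then membership in it depends only on the bottom row, and its set of rows is stable under $(u,v)\mapsto(u,v\pm u)$.

Let $m\in\{1,2,3,4,6\}$ be such that every prime factor of $m$ divides $M$. Set $\epsilon=0$ if $m\,|\,M$, and $\epsilon=1$ otherwise. The latter happens only when $m=4$ and $M\equiv2\Mod4$. For $u\in M\Z_M$ and $v\in\Z_M^*$ define
\[
\kappa(u,v)=\frac{uv}{M}+\epsilon(v-1)\in\Z_M/m\Z_M=\Z/m\Z.
\]

\begin{lemma}\label{kappa}
The map $\mat rsuv\mapsto\kappa(u,v)$ is a homomorphism on the group of matrices in $\SL(\Z_M)$ with $u\in M\Z_M$. A prime factor of $m$ divides $\kappa(u,v)$ if and only if it divides $u/M$.
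\end{lemma}
\begin{proof}
Left multiplication by $T^x$ preserves the bottom row. Right multiplication changes $\kappa$ by $Mxy(y+\epsilon)$, where $y=u/M$, and this is $0$ modulo $m$. Since $r$ and $v$ are units, it therefore suffices to consider a product of two lower triangular matrices, with bottom rows $(u,v)$ and $(u',v')$. The product has bottom row $(u/v'+vu',vv')$, on which $\kappa$ takes the value
\[
\frac{uv+v^2u'v'}{M}+\epsilon(vv'-1)=\kappa(u,v)+\kappa(u',v').
\]
Here we used $v^2\equiv1$ and $\epsilon(v-1)(v'-1)\equiv0\Mod m$. The last assertion holds because $v$ is a unit.
\end{proof}

\begin{definition}
A triple $(M,H,\psi)$ is \textit{admissible} for $K$ if $H$ is a subgroup of $(\Z/M\Z)^*$ containing $-1$, and $\psi:H\to\Z/m\Z$ is a surjective homomorphism such that
\[
m\,|\,w_K,\qquad\textrm{every prime factor of $m$ divides $M$},\qquad\psi(-1)=2\epsilon.
\]
For such a triple let
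\begin{equation}\label{X}
X=\{(u,v)\in M\Z_M\times\Z_M^*~|~v\bmod M\in H,~\kappa(u,v)=\psi(v\bmod M)\},
\end{equation}
and let $\Gamma(M,H,\psi)$ be the set of matrices in $\SL(\Z)$ with bottom row in $X$.
\end{definition}

By Lemma \ref{kappa}, the matrices in $\SL(\Z_M)$ with bottom row in $X$ form an open subgroup. So $\Gamma(M,H,\psi)$ is a group between $\pm\Gamma_1(mM)$ and $\Gamma_0(M)$, and
\begin{equation}\label{V}
V^u\in\Gamma(M,H,\psi)\quad\Longleftrightarrow\quad mM\,|\,u.
\end{equation}
If $t\in\Z_M^*$ and $t\equiv1\Mod m$, then $X$ is stable under $(u,v)\mapsto(tu,v)$, so $\mat t001$ normalizes this open subgroup. Hence
\[
W=\{g\in\GL(\Z_M)~|~\det(g)\equiv1\Mod m,~\textrm{the bottom row of $g$ lies in $X$}\}
\]
is an open subgroup of $\GL(\Z_M)$. Its set of rows is $X$, and therefore $XW=X$.

\begin{remark}
The group determines the triple. Indeed, by (\ref{V}), Lemma \ref{kappa} and the surjectivity of $\psi$, the greatest common divisor of its lower left entries is $M$. Then (\ref{V}) gives $m$, and (\ref{X}) gives $H$ and $\psi$. The triples with $m=1$ give the groups between $\pm\Gamma_1(M)$ and $\Gamma_0(M)$, so those with $m>1$ give groups which are not of this type for any level.
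\end{remark}

\begin{example}\label{eight}
For every $K$, the values $M=8$, $m=2$ give the group
\[
\left\{\begin{bmatrix}r&s\\u&v\end{bmatrix}\in\Gamma_0(8)~\Big|~(-1)^{u/8}=(-1)^{(v^2-1)/8}\right\}.
\]
There are also admissible triples with $(M,m)=(9,3)$ for $K=\Q(\sqrt{-3})$, and with $(M,m)=(10,4)$ for $K=\Q(\sqrt{-1})$.
\end{example}

\section{Form class groups as ideal class groups}

Here $D$ may have either sign. Put $\cO_M=\cO\otimes\Z_M$. Let $I_M$ be the group of pairs $(\mathfrak a,\eta)$, where $\mathfrak a$ is a proper fractional $\cO$-ideal with $\mathfrak a\otimes\Z_M=\cO_M$, and $\eta=\pm1$. If $D<0$ we allow only $\eta=1$. For $\lambda\in K^*$ and $Q=(a,b,c)\in\cQ(D)$ set
\[
(\lambda)=(\lambda\cO,\,\mathrm{sgn}\,\mathrm{N}_{K/\Q}(\lambda))\quad\textrm{and}\quad\phi(Q)=([\omega_Q,1],\,\mathrm{sgn}\,a).
\]
Write $j(\gamma,\omega)=u\omega+v$ if $\gamma$ has bottom row $(u,v)$. We recall the classical dictionary.

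\begin{lemma}\label{dictionary}
\begin{enumerate}
\item[\textup{(i)}] The map $\phi$ identifies the $\langle T\rangle$-orbits in $\cQ(D)$ with the pairs $(\mathfrak a,\eta)\in I_1$ such that $\mathfrak a\cap\Q=\Z$. We have $\phi(Q)\in I_N$ if and only if $Q\in\cQ_N(D)$.
\item[\textup{(ii)}] If $Q_3$ is a Dirichlet composite of $Q_1$ and $Q_2$, then $\phi(Q_3)=\phi(Q_1)\phi(Q_2)$.
\item[\textup{(iii)}] We have $\phi(Q')=(\lambda)^{-1}\phi(Q)$ if and only if $Q'=\gamma Q$ and $\lambda=j(\gamma,\omega_Q)$ for some $\gamma\in\SL(\Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A lattice $\mathfrak a$ in $K$ with $\mathfrak a\cap\Q=\Z$ is $[\omega,1]$, with $\omega$ unique up to sign and translation by $\Z$. It is a proper $\cO$-ideal exactly when the primitive integral equation of $\omega$ has discriminant $D$ (cf.\ \cite[Lemma 7.5]{Cox}). The sign of $\omega$ is fixed by $\eta$. Finally, $\cO=[a\omega_Q,1]$ has index $|a|$ in $[\omega_Q,1]$.

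(ii) With $\theta=(-B+\sqrt D)/2$ we have $[\theta,a_1][\theta,a_2]=[\theta,a_1a_2]$, since $\gcd(a_1,a_2,B)=1$.

(iii) Put $j=j(\gamma,\omega_Q)$. Then $[\gamma(\omega_Q),1]=j^{-1}[\omega_Q,1]$, and $\gamma Q$ has leading coefficient $a\mathrm{N}_{K/\Q}(j)$. This gives one direction. Conversely, if $\phi(Q')=(\lambda)^{-1}\phi(Q)$, then $\lambda$ is a primitive element of $[\omega_Q,1]$, so $\lambda=j(\gamma,\omega_Q)$ for some $\gamma$. By (i), $Q'=T^k\gamma Q$ for some $k\in\Z$, and we replace $\gamma$ by $T^k\gamma$.
\end{proof}

For an open subgroup $U$ of $\cO_M^*$ let $P_U=\{(\lambda)~|~\lambda\in K^*,~\lambda\in U\}$, a subgroup of finite index in $I_M$. Let $Q_0=(1,b_0,c_0)$, with $b_0\in\{0,1\}$, be the principal form, and put $\tau=\omega_{Q_0}$. Define an embedding $q$ of $K$, and of its completions, into $2\times2$ matrices by
\[
q(\lambda)\begin{bmatrix}\tau\\1\end{bmatrix}=\lambda\begin{bmatrix}\tau\\1\end{bmatrix}.
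\]
For $Q=(a,b,c)$ the matrix
\begin{equation}\label{AQ}
A_Q=\begin{bmatrix}a&(b-b_0)/2\\0&1\end{bmatrix}\quad\textrm{satisfies}\quad A_Q\begin{bmatrix}\omega_Q\\1\end{bmatrix}=\begin{bmatrix}\tau\\1\end{bmatrix}.
\end{equation}
To an admissible triple we attach the set
\[
U(M,H,\psi)=\{u\tau+v~|~(u,v)\in X\}\subseteq\cO_M^*.
\]

\begin{lemma}\label{U}
The set $U=U(M,H,\psi)$ is the open subgroup $q^{-1}(W)$ of $\cO_M^*$. For $Q\in\cQ_M(D)$ we have $A_Q\in W$ and $U=\{u\omega_Q+v~|~(u,v)\in X\}$.
\end{lemma}
\begin{proof}
The matrix $q(u\tau+v)$ has bottom row $(u,v)$ and determinant $v^2-b_0uv+c_0u^2$. For $(u,v)\in X$ the determinant is a unit congruent to $1$ modulo $m$. This is clear if $m\,|\,M$; otherwise $m=4$, $K=\Q(\sqrt{-1})$, $b_0=0$ and $u$ is even. Thus $U=q^{-1}(W)$.

The leading coefficient $a$ of $Q$ is prime to $m$, so $a\equiv1\Mod m$ if $m\leq2$. If $m>2$, then $a$ is the norm of an ideal of $\Z[\sqrt{-1}]$ or $\Z[(1+\sqrt{-3})/2]$. It is then of the form $x^2+y^2$ or $x^2+xy+y^2$ respectively, and again $a\equiv1\Mod m$. Hence $A_Q\in W$ and $XA_Q=X$. Now apply (\ref{AQ}).
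\end{proof}

The following condition, which involves the Kronecker symbol, implies $\cQ_N(D)\subseteq\cQ_M(D)$:
\begin{equation}\label{support}
\textrm{every prime $p\,|\,M$ divides $N$ or satisfies }\left(\frac Dp\right)=-1.
\end{equation}

\begin{theorem}\label{ideal}
Let $(M,H,\psi)$ be admissible and satisfy \textup{(\ref{support})}. Put $\Gamma=\Gamma(M,H,\psi)$ and $U=U(M,H,\psi)$. Then $\CG$ is a form class group for a unique group law, and $\phi$ induces an isomorphism $\CG\simeq I_M/P_U$.
\end{theorem}
\begin{proof}
For $Q\in\cQ_N(D)$ and $\gamma\in\SL(\Z)$, Lemma \ref{U} shows that $\gamma\in\Gamma$ if and only if $j(\gamma,\omega_Q)\in U$. By Lemma \ref{dictionary} (iii), the induced map is well defined and injective.

Let $(\mathfrak a,\eta)\in I_M$. Choose a primitive element $\lambda$ of $\mathfrak a$ which is close to $1$ in $\cO_M$, and close to a generator of the principal ideal $\mathfrak a\otimes\Z_p$ for each $p\,|\,N$ with $p\nmid M$. This is possible by the density of $\SL(\Z)$ in $\SL(\widehat\Z)$. Then $\lambda\in U$, and Lemma \ref{dictionary} (i) gives $(\lambda)^{-1}(\mathfrak a,\eta)=\phi(Q)$ with $Q\in\cQ_N(D)$. So the map is surjective.

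The transported group law satisfies Definition \ref{fcg} by Lemma \ref{dictionary} (ii). Surjectivity for multiples of $N$ shows that any two classes have representatives with coprime leading coefficients. These have a Dirichlet composite, so the law is unique.
\end{proof}

\section{A characterization of the twisted subgroups}

In this section we recognize the groups $\Gamma(M,H,\psi)$ by a stability property of their rows. Again $D$ may have either sign.

\begin{lemma}\label{generation}
Let $\Delta$ be a subgroup of $\SL(\Z)$ containing $T$, and let $u_0\neq0$ and $v_0$ be coprime integers. Suppose that, for all but finitely many primes $n\equiv1\Mod D$, the pair $(nu_0,v)$ is a row of $\Delta$ whenever $v\equiv v_0\Mod{u_0}$ and $n\nmid v$. Then $\Delta\supseteq\Gamma_1(u_0^2|D|)$.
\end{lemma}
\begin{proof}
Let $\delta=\mat rsuv\in\Gamma_1(u_0^2|D|)$. If $u=0$, then $\delta$ is a power of $T$. Otherwise write $u=u_0e$, so that $u_0D\,|\,e$. Take a large prime $n\equiv1\Mod u$. Every prime factor of $u$ divides $e$ but not $nr$. Hence $nr+v_0e$ is prime to $u$, and it is congruent to $1$ modulo $D$. By Dirichlet's theorem there is a prime $n'>n$ congruent to it modulo $u$, that is,
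\[
n'=nr+v_1e\quad\textrm{with}\quad v_1\equiv v_0\Mod{u_0}.
\]
Since $n\neq n'$ we have $n\nmid v_1$. So $(nu_0,v_1)$ is the bottom row of some $\gamma\in\Delta$. The bottom row of $\gamma\delta$ is $(n'u_0,v_2)$, where $v_2=nu_0s+v_1v\equiv v_0\Mod{u_0}$. Being a primitive vector, it has $n'\nmid v_2$, and so it is a row of $\Delta$. Thus $\gamma\delta\in\Delta$ and $\delta\in\Delta$.
\end{proof}

For the rest of this section let $\Gamma$ be a subgroup of $\SL(\Z)$ properly containing $\langle-I_2,T\rangle$, and let $M\geq1$ be the greatest common divisor of its lower left entries. If $\gamma$ has lower left entry $u$, then $\gamma T^k\gamma^{-1}$ has lower left entry $-ku^2$. Therefore
\begin{equation}\label{deep}
\textrm{for every $k\geq1$, $\Gamma$ has a row $(u_0,v_0)$ with $u_0\neq0$ and $k\,|\,u_0$.}
\end{equation}

\begin{lemma}\label{closure}
The closure of $\Gamma$ in $\SL(\widehat\Z)$ is $G\times\prod_{p\nmid M}\SL(\Z_p)$, where $G$ is its closure in $\SL(\Z_M)$.
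\end{lemma}
\begin{proof}
Let $p\nmid M$. The closure contains $T^x$ for all $x\in\widehat\Z$, and in particular the subgroup $T^{\Z_p}$ of the factor $\SL(\Z_p)$. Choose $\gamma\in\Gamma$ with lower left entry prime to $p$. If $e_1$ is the first standard column vector, then $e_1,\gamma e_1$ is a basis of $\Z_p^2$. In this basis $T^{\Z_p}$ and $\gamma T^{\Z_p}\gamma^{-1}$ are the full upper and lower unipotent groups. They generate $\SL(\Z_p)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{structure}
Let $N$ be squarefree. Assume that for all but finitely many primes $n$ with $\left(\frac Dn\right)=1$,
\begin{equation}\label{stable}
\textrm{if $(u,v)$ is a row of $\Gamma$ with $N\,|\,u$ and $n\nmid v$, then $(nu,v)$ is a row of $\Gamma$.}
\end{equation}
Then $\Gamma=\Gamma(M,H,\psi)$ for a triple admissible for $K$.
\end{proposition}
\begin{proof}
By (\ref{deep}) with $k=N$ and by Lemma \ref{generation}, $\Gamma$ is a congruence subgroup. By Lemma \ref{closure}, it is the inverse image in $\SL(\Z)$ of the open subgroup $G$ of $\SL(\Z_M)$. If $M=1$ we are done, so let $M>1$.

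Let $X'\subseteq M\Z_M\times\Z_M^*$ be the set of rows of $G$, and let $B$ be the group of lower triangular matrices in $G$. Since $T^{\Z_M}\subseteq G$, each element of $X'$ is the bottom row of a unique element of $B$. The homomorphism $B\to\Z_M^*$ given by the lower right entry has some image $\widetilde H$. Its kernel consists of the $V^x$ with $x$ in an open subgroup of $M\Z_M$. This subgroup is $mM\Z_M$ for a positive integer $m$ all of whose prime factors divide $M$. Thus, for $(u,v)\in X'$,
\begin{equation}\label{fibre}
(u',v)\in X'\quad\Longleftrightarrow\quad u'\equiv u\Mod{mM}.
\end{equation}

We first show that $m\,|\,w_K$. Let $n\nmid M$ be a prime satisfying (\ref{stable}). Every element of $G$ is a limit of elements of $\Gamma$ congruent to $I_2$ modulo $n$ and modulo each prime factor of $N$ not dividing $M$. As $N$ is squarefree, (\ref{stable}) applies to their rows. Since $X'$ is closed, it is stable under $(u,v)\mapsto(nu,v)$. By (\ref{fibre}), $m$ divides $(n-1)u/M$ for every row $(u,v)$ of $\Gamma$, and so $m\,|\,n-1$. Hence almost every prime which splits in $K$ splits completely in $\Q(\zeta_m)$. This forces $\Q(\zeta_m)\subseteq K$ (\cite[Theorem 8.19]{Cox}), that is, $m\,|\,w_K$.

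The homomorphism $\kappa$ of Lemma \ref{kappa} is now defined for $(M,m)$. It vanishes on the kernel of $B\to\widetilde H$, and so induces $\widetilde\psi:\widetilde H\to\Z/m\Z$. By (\ref{fibre}),
\[
X'=\{(u,v)\in M\Z_M\times\widetilde H~|~\kappa(u,v)=\widetilde\psi(v)\}.
\]
For each $p\,|\,M$ take a row $(u,v)$ of $\Gamma$ with $p\nmid u/M$. If $p\,|\,m$, then $p\nmid\widetilde\psi(v)$ by Lemma \ref{kappa}. As this holds for each such $p$, the map $\widetilde\psi$ is surjective. Moreover, for $x$ in the factor $\Z_p$ of $\Z_M$, the row $(u,v+ux)$ lies in $X'$ and has the same value of $\kappa$ as $(u,v)$. Hence $1+uv^{-1}x\in\ker\widetilde\psi$. Varying $x$ and $p$ gives $1+M\Z_M\subseteq\ker\widetilde\psi$.

So $\widetilde\psi$ descends to a surjection $\psi$ on $H=\widetilde H/(1+M\Z_M)$. Finally, $-I_2\in\Gamma$ gives $-1\in H$ and $\psi(-1)=\kappa(0,-1)=2\epsilon$. The triple $(M,H,\psi)$ is thus admissible, and $X'$ is the set (\ref{X}).
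\end{proof}

\section{Classification of form class groups}

The set $\cQ_N(D)$ and condition (\ref{support}) depend only on the prime factors of $N$. In the proofs of this section we may therefore take $N$ squarefree. Let $\Stab(Q)$ be the stabilizer of $Q$ in $\SL(\Z)$. If $Q$ and $\gamma Q$ lie in $\cQ_N(D)$, then
\begin{equation}\label{stab}
[\gamma Q]=[Q]\quad\Longleftrightarrow\quad\gamma\in\Gamma\,\Stab(Q).
\end{equation}
For $n\geq1$ put
\[
\cQ^{(n)}=\{(a,b,c)\in\cQ_N(D)~|~n\textrm{ divides }a\}.
\]
This set is preserved by $\Gamma_0(nN)$. Let $\mathcal N$ be the set of positive integers all of whose prime factors $p$ satisfy $p\nmid N$ and $\left(\frac Dp\right)=1$. For $n\in\mathcal N$, the set $\cQ^{(n)}$ contains a form with leading coefficient $n$.

\begin{lemma}\label{Hecke}
Suppose that $\CG$ is a form class group.
\begin{enumerate}
\item[\textup{(i)}] We have $[TQ]=[Q]$ for all $Q\in\cQ_N(D)$.
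\item[\textup{(ii)}] Let $n\geq1$, and let $Q=(a,b,nc)$ and $F=(n,b,ac)$ belong to $\cQ_N(D)$, where $c\in\Z$. Put $\widetilde Q=(na,b,c)$. If $\gamma=\mat r{ns}uv\in\Gamma_0(N)$ with $s\in\Z$, and $\widetilde\gamma=\mat rs{nu}v$, then
\[
[\gamma Q]=[Q]\quad\Longleftrightarrow\quad[\widetilde\gamma\widetilde Q]=[\widetilde Q].
\]
\item[\textup{(iii)}] Assume $T\in\Gamma$. Let $n\in\mathcal N$, and let $(u,v)$ be a row of $\Gamma$ with $N\,|\,u$ and $\gcd(n,v)=1$. Then every $\delta\in\SL(\Z)$ with bottom row $(nu,v)$ satisfies $[\delta\widetilde Q]=[\widetilde Q]$ for all $\widetilde Q\in\cQ^{(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both $Q$ and $TQ$ are Dirichlet composites of $Q$ and $Q_0$.

(ii) Expanding $\gamma Q=Q(vx-nsy,-ux+ry)$ gives $\gamma Q=(a',b',nc')$ with $c'\in\Z$ and
\[
b'=b+2n(bsu-avs-cur).
\]
As $\gamma Q$ is primitive, $\gcd(a',n,(b+b')/2)=\gcd(a',n,b')=1$. So $(na',b',c')$ is a Dirichlet composite of $\gamma Q$ and $F$. The number $\omega$ attached to this form is
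\[
\gamma(\omega_Q)/n=\widetilde\gamma(\omega_Q/n)=\widetilde\gamma(\omega_{\widetilde Q}),
\]
so the form is $\widetilde\gamma\widetilde Q$. Hence $[\widetilde\gamma\widetilde Q]=[\gamma Q][F]$. Taking $\gamma=I_2$ gives $[\widetilde Q]=[Q][F]$, and we cancel $[F]$.

(iii) Write $\widetilde Q=(na,b,c)$. Since $n$ is prime to $D$, it is prime to $b$. So the forms $Q$ and $F$ of (ii) are primitive and lie in $\cQ_N(D)$. Also $\delta=\widetilde\gamma$ for a matrix $\gamma$ with bottom row $(u,v)$, and $\gamma\in\Gamma$ because $T\in\Gamma$. Now apply (ii).
\end{proof}

For $Q=(a,b,c)$ the group $\Stab(Q)$ consists of the matrices
\[
\begin{bmatrix}(t-bz)/2&-cz\\az&(t+bz)/2\end{bmatrix}\qquad(t,z\in\Z,~t^2-Dz^2=4).
\]
It is $\{\pm I_2\}$ for $D<-4$. For $D=-4$ and $D=-3$ it has order $4$ and $6$ respectively, and its elements other than $\pm I_2$ have lower left entry $\pm a$. In these two cases $\Stab(Q_0)$ is generated by $S=\mat0{-1}10$ and by $R=ST$ respectively.

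\begin{lemma}\label{noT}
Let $D<0$, $-I_2\in\Gamma$ and $T\notin\Gamma$. If $\CG$ is a form class group, then either $D=-4$ and $\Gamma$ has index $2$, or $D=-3$ and $\Gamma$ has index $3$.
\end{lemma}
\begin{proof}
Let $\SL(\Z)$ act on the right on $Y=\Gamma\backslash\SL(\Z)$. The elements $S^2=R^3=-I_2$ act trivially. Let $Y_0$ and $Y_1$ be the orbits of the trivial coset under $\langle T\rangle$ and $\Stab(Q_0)$. By Lemma \ref{Hecke} (i) and (\ref{stab}), $Y_0\subseteq Y_1$. As $|Y_0|\geq2$, either $D=-4$ and $|Y_1|=2$, or $D=-3$ and $|Y_1|=3$. The group $\SL(\Z)$ is generated by $T$ and $\Stab(Q_0)$, so it suffices to show that $T$ preserves $Y_1$.

This is clear if $Y_0=Y_1$. Otherwise $D=-3$, and we can write $Y_1=\{y,yR,yR^2\}$ with $T$ interchanging $y$ and $yR$. Then $(yR^2)S=yR^3T^{-1}=yR$. Hence $(yR)S=yR^2$, and $(yR^2)T=(yR)ST=yR^2$.
\end{proof}

\begin{proposition}\label{necessary}
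Let $D<0$, and let $\Gamma$ properly contain $\langle-I_2,T\rangle$. If $\CG$ is a form class group, then $\Gamma=\Gamma(M,H,\psi)$ for an admissible triple.
\end{proposition}
\begin{proof}
Let $M$ be the greatest common divisor of the lower left entries of $\Gamma$.

Suppose first that $D<-4$ or $M>1$. Let $n\in\mathcal N$ be a prime not dividing $M$, and take $Q\in\cQ^{(n)}$ with leading coefficient $n$. For $\delta$ as in Lemma \ref{Hecke} (iii), we have $\delta\in\Gamma E$ with $E\in\Stab(Q)$. Since $\delta\in\Gamma_0(M)$ and $\Gamma\subseteq\Gamma_0(M)$, also $E\in\Gamma_0(M)$. If $E\neq\pm I_2$, then $D\geq-4$ and $E$ has lower left entry $\pm n$, which is impossible for $M>1$. So $\delta\in\Gamma$. Thus (\ref{stable}) holds, and Proposition \ref{structure} applies.

Suppose now that $D\in\{-3,-4\}$ and $M=1$. We must prove that $\Gamma=\SL(\Z)$. For $n\in\mathcal N$ put
\[
Z_n=\bigcap_{Q\in\cQ^{(n)}}\Gamma\,\Stab(Q)\quad\textrm{and}\quad\Delta_n=Z_n\cap\Gamma_0(nN).
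\]
By (\ref{stab}), $\Delta_n$ consists of the elements of $\Gamma_0(nN)$ which preserve the class of every form in $\cQ^{(n)}$. It is therefore a group containing $T$. Each $Z_n$ is a union of at most three cosets of $\Gamma$, and $Z_n\subseteq Z_{n'}$ if $n\,|\,n'$. Choose $k\in\mathcal N$ for which $Z_k$ has the largest number of cosets. Then $Z_{kn}=Z_k$, and so $\Delta_{kn}\subseteq\Delta_k$, for all $n\in\mathcal N$.

By (\ref{deep}), $\Gamma$ has a row $(u_0,v_0)$ with $u_0\neq0$ and $kN\,|\,u_0$. Let $n\in\mathcal N$ be prime, and let $v\equiv v_0\Mod{ku_0}$ with $n\nmid v$. Then $(u_0,v)$ is a row of $\Gamma$ and $\gcd(kn,v)=1$. By Lemma \ref{Hecke} (iii), $(nku_0,v)$ is a row of $\Delta_{kn}$, hence of $\Delta_k$. Lemma \ref{generation}, applied to $(ku_0,v_0)$, shows that $\Delta_k$ is a congruence subgroup.

By Lemma \ref{closure}, $\Gamma$ is dense in $\SL(\widehat\Z)$. Hence $\SL(\Z)=\Gamma\Delta_k\subseteq Z_k$, and $\Gamma$ has index at most $3$. As $T$ fixes one coset, $T^2$ fixes all of them. So $\Gamma$ contains all conjugates of $T^2$, and therefore contains $\langle-I_2,T^2,V^2\rangle=\Gamma(2)$. A dense congruence subgroup is all of $\SL(\Z)$.
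\end{proof}

\begin{theorem}\label{main}
Let $D$ be a negative discriminant, $N$ a positive integer and $\Gamma$ any subgroup of $\SL(\Z)$ containing $-I_2$. Then $\CG$ is a form class group if and only if one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] $\Gamma=\Gamma(M,H,\psi)$ for a triple admissible for $\Q(\sqrt D)$ and satisfying \textup{(\ref{support})}.
\item[\textup{(ii)}] $\Gamma=\langle-I_2,T\rangle$.
\item[\textup{(iii)}] $(D,p)=(-4,2)$ or $(-3,3)$, and $\Gamma$ either has index $p$ or equals $\Gamma_0(p)$.
\end{enumerate}
The group $\CG$ is finite in case \textup{(i)}, infinite in case \textup{(ii)}, and of order at most $2$ in case \textup{(iii)}.
\end{theorem}
\begin{proof}
We begin with sufficiency. Case (i) is Theorem \ref{ideal}. In case (ii), Lemma \ref{dictionary} identifies $\CG$, compatibly with composition, with the infinite group
\[
I_N/\{(t)~|~t\in\Q^*\textrm{ is prime to }N\}.
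\]
In case (iii) we have $\cQ(D)=\SL(\Z)Q_0$. So the $\Gamma$-orbits in $\cQ(D)$ correspond to the orbits on $\Gamma\backslash\SL(\Z)$ of the group $\Stab(Q_0)/\{\pm I_2\}$ of order $p$.

If $\Gamma$ has index $p$, this group acts nontrivially. Otherwise, as $S$ and $R$ generate $\SL(\Z)$, a cyclic group of order $6/p$ would act transitively on $p$ points. Hence there is a single class. If $\Gamma=\Gamma_0(p)$, there are $p+1$ cosets and the trivial one is not fixed, so there are two orbits. They consist of the forms with $p\nmid a$ and of those with $p\,|\,a$. Since $p^2$ never divides $a$, the map $(a,b,c)\mapsto\mathrm{ord}_p(a)$ identifies $\CG$ with a subgroup of $\Z/2\Z$, compatibly with composition.

Conversely, let $\CG$ be a form class group. By Lemma \ref{noT} and Proposition \ref{necessary}, we may assume that $\Gamma=\Gamma(M,H,\psi)$. Suppose that (\ref{support}) fails at $p$, so that $p\,|\,M$, $p\nmid N$ and $\left(\frac Dp\right)\neq-1$. Choose $b$ with $b^2\equiv D\Mod{4p}$, and write $(b^2-D)/4=nc$, where $n>1$ is a power of $p$ and $p\nmid c$. The forms $Q=(1,b,nc)$ and $F=\widetilde Q=(n,b,c)$ lie in $\cQ_N(D)$.

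Put $u=NmM/p$. By (\ref{V}), $V^{inu}\in\Gamma$ for all $i\in\Z$. Lemma \ref{Hecke} (ii) then gives
\[
V^{iu}\in\Gamma\,\Stab(Q)\qquad(0\leq i<p).
\]
Again by (\ref{V}), these $p$ matrices lie in distinct cosets of $\Gamma$. Hence $2p\leq|\Stab(Q)|$. Since $\left(\frac{-3}2\right)=-1$, this leaves $(D,p)=(-4,2)$ or $(-3,3)$. Moreover $V^u=\gamma E$, where $\gamma\in\Gamma_0(M)$ and $E$ has lower left entry $\pm1$. So $u$ is prime to $M$, which forces $M=p$ and $m=1$. As $-1\in H$ and $p\leq3$, we conclude that $\Gamma=\Gamma_0(p)$.
\end{proof}

For $D>0$ the stabilizers are infinite, and we classify the partitions into orbits instead of the groups themselves.

\begin{theorem}\label{real}
Let $D>0$ be a nonsquare discriminant all of whose prime factors divide $N$. Let $\Gamma$ be a subgroup of finite index in $\SL(\Z)$ which preserves $\cQ_N(D)$. Then $\CG$ is a form class group if and only if $\Gamma$ has the same orbits on $\cQ_N(D)$ as $\Gamma(M,H,\psi)$ for some admissible triple satisfying \textup{(\ref{support})}.
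\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{ideal}. For the converse, enlarge $\Gamma$ to the group of all matrices which map each of its orbits in $\cQ_N(D)$ onto itself. The orbits do not change, and now $-I_2,T\in\Gamma$ by Lemma \ref{Hecke} (i). Let $\Gamma'\subseteq\Gamma$ be a normal subgroup of $\SL(\Z)$ of finite index $e$.

Let $n\in\mathcal N$ be a prime not dividing $e$, and let $\delta$ be as in Lemma \ref{Hecke} (iii). The group $\Gamma'$ contains $T^e$ and $V^e$, so it maps onto $\SL(\Z/n\Z)$. Every $Q\in\cQ_N(D)$ has a nontrivial zero modulo $n$, and hence $\gamma Q\in\cQ^{(n)}$ for some $\gamma\in\Gamma'$. Since $\delta\gamma\delta^{-1}\in\Gamma$, we get
\[
[\delta Q]=[\delta\gamma Q]=[\gamma Q]=[Q].
\]
Thus $\delta\in\Gamma$. Proposition \ref{structure} now gives $\Gamma=\Gamma(M,H,\psi)$.

If (\ref{support}) failed at $p$, then $\left(\frac Dp\right)=1$. Let $k$ be the order of the finite group $\CG$, and choose $b$ with $b^2\equiv D\Mod{4p^k}$. Among the forms $F_i=(p^i,b,*)$ with $0\leq i\leq k$, the form $F_{i+1}$ is a Dirichlet composite of $F_i$ and $F_1$. So $[F_k]=[F_0][F_1]^k=[F_0]$. This is impossible, because $\Gamma\subseteq\Gamma_0(p)$ preserves divisibility of the leading coefficient by $p$.
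\end{proof}

\section{Form class groups as Galois groups}

From now on $D<0$. Let $\widehat K^*$ be the group of finite ideles of $K$, and $[\,\cdot\,,K]$ the Artin map. For an open subgroup $U$ of $\cO_M^*$ put $\widehat U=U\times\prod_{p\nmid M}\cO_p^*$, and let $K_U$ be the class field of $K^*\widehat U$. For $\mathfrak a\in I_M$ choose an idele $s$ which generates $\mathfrak a$ locally everywhere and has $s_p=1$ for $p\,|\,M$. By weak approximation, $\mathfrak a\mapsto s$ identifies $I_M/P_U$ with $\widehat K^*/K^*\widehat U$. We thus have an isomorphism
\begin{equation}\label{Artin}
I_M/P_U\to\Gal(K_U/K),\qquad\mathfrak a\mapsto[s^{-1},K].
\end{equation}

Let $\mathcal F$ be the union, over all $n$, of the fields of modular functions of level $n$ with Fourier coefficients in $\Q(\zeta_n)$. The group $\GL(\widehat\Z\otimes\Q)$ acts on $\mathcal F$ on the right, with $\GL^+(\Q)$ acting by substitution.

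\begin{proposition}[Shimura]\label{Shimura}
\begin{enumerate}
\item[\textup{(i)}] If $h\in\mathcal F$ is finite at $\tau$ and $s\in\widehat K^*$, then $h(\tau)^{[s^{-1},K]}=h^{q(s)}(\tau)$.
\item[\textup{(ii)}] Let $\widehat W$ be an open subgroup of $\GL(\widehat\Z)$. The finite values at $\tau$ of the functions in $\mathcal F$ fixed by $\widehat W$ generate over $K$ the class field of $K^*q^{-1}(\widehat W)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite[Theorem 6.31 and Proposition 6.33]{Shimura}.
\end{proof}

For an admissible triple, let $\mathcal F_W$ be the fixed field of $\widehat W=W\times\prod_{p\nmid M}\GL(\Z_p)$.

\begin{theorem}\label{Galois}
Let $\Gamma=\Gamma(M,H,\psi)$ be as in Theorem \textup{\ref{main} (i)}, and let $U=U(M,H,\psi)$. Then $K_U=K(h(\tau)~|~h\in\mathcal F_W\textrm{ is finite at }\tau)$, and the map
\[
\CG\to\Gal(K_U/K),\qquad[Q]\mapsto\big(h(\tau)\mapsto h(\omega_Q)\big)
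\]
is an isomorphism of groups.
\end{theorem}
\begin{proof}
By Lemma \ref{U}, $q^{-1}(\widehat W)=\widehat U$, so the first claim is Proposition \ref{Shimura} (ii). Compose the isomorphism of Theorem \ref{ideal} with (\ref{Artin}), and let $s$ be the idele chosen for $[\omega_Q,1]$. Both $q(s)$ and $A_Q^{-1}$ carry the column with entries $\tau,1$ to a basis of $[\omega_Q,1]\otimes\widehat\Z$. So $q(s)=gA_Q^{-1}$ with $g\in\GL(\widehat\Z)$. For $p\,|\,M$ we have $g_p=A_Q$, whence $g\in\widehat W$ by Lemma \ref{U}. Proposition \ref{Shimura} (i) gives $h(\tau)^{[s^{-1},K]}=h(A_Q^{-1}(\tau))=h(\omega_Q)$.
\end{proof}

\begin{definition}
Let $L/K$ be a finite abelian extension, $\mathcal S$ a subset of $\cQ(D)$ and $\Gamma$ a subgroup of $\SL(\Z)$. We say that $(\mathcal S,\Gamma)$ \textit{realizes} $L$ if the ideals $[\omega_Q,1]\cO_K$ ($Q\in\mathcal S$) are prime to the conductor of $L/K$, and their Artin symbols induce a bijection from $\mathcal S/\!\sim_\Gamma$ onto $\Gal(L/K)$.
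\end{definition}

\begin{theorem}\label{fields}
A finite abelian extension $L$ of $K$ is realized by $(\cQ_N(D),\Gamma)$ for some $N$ and $\Gamma$ if and only if $L=K_{U(M,H,\psi)}$ for an admissible triple. If $w_K=2$, then every such $L$ is Galois over $\Q$.
\end{theorem}
\begin{proof}
By Theorem \ref{ideal} and (\ref{Artin}), the pair $(\cQ_N(D),\Gamma(M,H,\psi))$ realizes $K_{U(M,H,\psi)}$ whenever $MD\,|\,N$.

Conversely, let $(\cQ_N(D),\Gamma)$ realize $L$, with $-I_2\in\Gamma$. By Lemma \ref{dictionary} (ii), $\CG$ is a finite form class group. So we are in case (i) or (iii) of Theorem \ref{main}. In both cases $\sim_\Gamma$ agrees on $\cQ_{N|D|}(D)$ with the relation defined by some $\Gamma(M,H,\psi)$; in case (iii) we take $M=1$. Put $U=U(M,H,\psi)$. All but finitely many primes of degree one of $K$ have the form $([\omega_Q,1]\cO_K)^{-1}$ with $Q=(p,b,c)\in\cQ_{MN|D|}(D)$. Such a prime splits completely in $L$ if and only if $Q\sim_\Gamma Q_0$, and the same holds for $K_U$. Hence $L=K_U$ by the Chebotarev density theorem.

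If $w_K=2$, then $m\leq2$ and $\mat{-1}{-b_0}01\in W$. Since $\overline\tau=-\tau-b_0$ and $XW=X$, the group $U$ is stable under complex conjugation. So $K_U/\Q$ is Galois.
\end{proof}

\begin{example}
Let $D=d_K<-4$. The group of Example \ref{eight} realizes a quadratic extension of the ring class field of conductor $8$. Comparing the groups $U$ shows that it is neither the ray class field modulo $8\cO_K$ nor the ring class field of conductor $16$.

On the other hand, let $\mathfrak p$ be a split prime of norm $p\geq5$. Its ray class field has degree $(p-1)/2>1$ over $H_K$, and is ramified at $\mathfrak p$ but not at $\overline{\mathfrak p}$. So no pair $(\cQ_N(d_K),\Gamma)$ realizes it. In particular, the equivalence relation of \cite{EJKS} for the modulus $\mathfrak p$ is not $\sim_\Gamma$ for any $\Gamma$.
\end{example}

\section{Abelian extensions without form class groups}

One may try to reach the missing fields by changing the set of forms. Call $\mathcal S\subseteq\cQ(D)$ a \textit{congruence set} if membership in $\mathcal S$ depends only on the coefficients modulo some positive integer. We do not classify the fields realized by congruence sets, but we show that they do not include all abelian extensions containing $H_K$.

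\begin{theorem}\label{never}
Let $D=d_K<-4$. For every prime $p\geq23$ with $p\equiv-1\Mod{4d_K}$ there is an abelian extension $L\supseteq H_K$ of $K$, of conductor $p\cO_K$, which is not realized by $(\mathcal S,\Gamma)$ for any congruence set $\mathcal S\subseteq\cQ(d_K)$ and any subgroup $\Gamma$ of $\SL(\Z)$.
\end{theorem}
\begin{proof}
The prime $p$ is inert in $K$, so $\cQ(d_K)=\cQ_p(d_K)$ and $\cO/p\cO=\mathbb F_{p^2}$. Let $U\subseteq\cO_p^*$ be the inverse image of the subgroup of order $(p+1)/2$ in $\mathbb F_{p^2}^*$. This subgroup contains $-1$ and has index $2$ in the group of elements of norm one. The field $L=K_U$ contains $H_K$ and has conductor $p\cO_K$.

Suppose that $(\mathcal S,\Gamma)$ realizes $L$. We may assume that $-I_2\in\Gamma$ and that $\mathcal S$ is defined modulo $p^kN_1$, where $k\geq1$ and $p\nmid N_1$. The norm induces a surjection $I_p/P_U\to\mathbb F_p^*$, which sends $[\omega_Q,1]$ to $1/a$. So $\mathcal S$ contains forms $Q_1,Q_2$ whose leading coefficients satisfy $a_1\not\equiv\pm a_2\Mod p$. Having the same discriminant, they are not proportional modulo $p$.

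Let $Q\in\mathcal S$, and let $\lambda\in\cO_p^*$ have norm $1$. Define $q_Q(\lambda)\in\SL(\Z_p)$ as we defined $q(\lambda)$, with $\omega_Q$ in place of $\tau$. This matrix fixes $Q$. Let $\gamma\in\SL(\Z)$ be any matrix with
\[
\gamma\equiv q_Q(\lambda)\Mod{p^k}\quad\textrm{and}\quad\gamma\equiv I_2\Mod{N_1}.
\]
Then $\gamma Q\in\mathcal S$ and $j(\gamma,\omega_Q)\equiv\lambda\Mod p$. Since $\Stab(Q)=\{\pm I_2\}$ and $\cO^*=\{\pm1\}\subseteq U$, Lemma \ref{dictionary} (iii) yields
\begin{equation}\label{test}
\gamma\in\Gamma\quad\Longleftrightarrow\quad\gamma Q\sim_\Gamma Q\quad\Longleftrightarrow\quad\lambda\in U.
\end{equation}
Taking $\lambda=1$ gives $\Gamma(p^kN_1)\subseteq\Gamma$.

By (\ref{test}), the image of $\Gamma\cap\Gamma(N_1)$ in $\mathrm{PSL}_2(\mathbb F_p)$ contains, for $i=1,2$, an element of order $(p+1)/4\geq6$ whose fixed points are the zeros of $Q_i$ modulo $p$. These two pairs of points are different and lie outside $\mathbb P^1(\mathbb F_p)$. By Dickson's theorem (\cite[II.8.27]{Huppert}), a proper subgroup of $\mathrm{PSL}_2(\mathbb F_p)$ fixes a point of $\mathbb P^1(\mathbb F_p)$, or is cyclic or dihedral, or is isomorphic to $A_4$, $S_4$ or $A_5$. The first case is excluded by the position of the fixed points. In the second case all elements of order greater than $2$ have the same fixed points, and in the third no element has order at least $6$. So the image is $\mathrm{PSL}_2(\mathbb F_p)$.

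For $p\geq5$, no proper subgroup of $\SL(\Z/p^k\Z)$ maps onto $\mathrm{PSL}_2(\mathbb F_p)$ (\cite[Chapter IV, \S3.4, Lemmas 2 and 3]{Serre}). It follows that $\Gamma\supseteq\Gamma(N_1)$. This contradicts (\ref{test}) when $\lambda\in\cO_p^*$ is a root of unity of order $p+1$.
\end{proof}

\end{document}
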